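\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\osc{\operatorname{osc}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Ib{\textup{(I$_b$)}}

\begin{document}

\title[A short proof of interpolation for $H^1$ and $BMO$]
{A short proof of interpolation for $H^1$ and $BMO$\\
on spaces with the isoperimetric property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a locally doubling metric measure space with the isoperimetric and
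the approximate midpoint properties. Carbonaro, Mauceri and Meda defined
spaces $H^1$ and $BMO$ on it by means of small balls, and showed that complex
interpolation between either of them and $L^2$ gives the $L^p$ spaces.
We give a short proof of this theorem and of the underlying estimate for the
sharp function. The estimate is obtained by integrating one inequality for
the level sets of the function itself. The proof needs no dyadic cubes, no
good $\lambda$ inequality, no John--Nirenberg inequality and no
$H^1$--$BMO$ duality. It works at every scale and does not use the
approximate midpoint property. We also give brief proofs of the
John--Nirenberg inequality and of the duality theorem in this setting.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

On Euclidean space, $H^1$ and $BMO$ can replace $L^1$ and $L^\infty$ as
endpoints for complex interpolation. C.~Fefferman and E.M.~Stein \cite{FS}
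derived this from the fact that the $L^p$ norm of a function is controlled by
that of its sharp function. Much of their theory carries over to doubling
metric measure spaces \cite{CW}.

On spaces of exponential growth only small balls are doubling, and it is
natural to define atoms and mean oscillations with balls of radius at most
some number $b$. A.D.~Ionescu \cite{I} proved an interpolation theorem for the
resulting $BMO$ space on noncompact symmetric spaces of rank one.
A.~Carbonaro, G.~Mauceri and S.~Meda \cite{CMM} treated all metric measure
spaces $(M,\rho,\mu)$ with the local doubling property (LDP), the
isoperimetric property (I) and the approximate midpoint property (AMP).
Their main theorem \cite[Theorem~7.4]{CMM} states that for $\theta$ in $(0,1)$
\begin{equation}\label{f:main}
\bigl(L^2(\mu),BMO(\mu)\bigr)_{[\theta]}=L^{2/(1-\theta)}(\mu),
\qquad
\bigl(H^1(\mu),L^2(\mu)\bigr)_{[\theta]}=L^{2/(2-\theta)}(\mu).
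\end{equation}
It rests on the estimate
\begin{equation}\label{f:FS}
\|f\|_p\le C\,\|f^\sharp\|_p\qquad\forall f\in L^p(\mu),
\end{equation}
where $1<p<\infty$ and $f^\sharp$ is the sharp function at a sufficiently
large scale \cite[Theorem~7.3]{CMM}.

The proof in \cite{CMM} has two parts. In the first, the dyadic cubes of
Christ and David are constructed, cubes near the boundary of a level set of
the dyadic maximal function are selected, and a good $\lambda$ inequality is
proved. This gives \eqref{f:FS} and the first identity in \eqref{f:main}.
The second identity is then obtained by duality. For this one shows that
$H^1$ and $BMO$ do not depend on the scale, transfers the John--Nirenberg
inequality from doubling spaces by way of the cubes, and identifies the dual
of $H^1$. Similar methods have since been used for spaces of finite measure
\cite{CMM2} and for trees \cite{LSTV,Mo}. The related theory of spaces of
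Goldberg type, due in this generality to Meda and S.~Volpi \cite{MV}, builds
on the structural results of \cite{CMM}. For graphs with the Cheeger property
see \cite{CM}.

Our proof needs none of these steps. We show that
\begin{equation}\label{f:level-intro}
\mu\bigl(\{|f|>\lambda\}\bigr)
\le C\,\mu\bigl(\{\lambda<|f|\le\lambda+Cf^\sharp\}\bigr).
\end{equation}
Call a small ball \emph{balanced} if both $E=\{|f|>\lambda\}$ and its
complement fill a fixed fraction of it. By property (I), the measure of the
union of the balanced balls is at least a fixed multiple of $\mu(E)$
(Section~\ref{s:prelim}). By Chebyshev's inequality, the set on the right
of \eqref{f:level-intro} fills a fixed fraction of each balanced ball.
The weak type estimate for the local maximal operator then gives
\eqref{f:level-intro}. Integration in $\lambda$ yields
$\int|f|^p\wrt\mu\le Cp\int|f|^{p-1}f^\sharp\wrt\mu$, and \eqref{f:FS}
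follows from H\"older's inequality (Section~\ref{s:sharp}).

In Section~\ref{s:interp} we linearise the sharp function by operators of
finite rank built from atoms. These map $BMO$ to $L^\infty$, which gives the
first identity in \eqref{f:main}. Their transposes map $L^1$ to $H^1$, which
gives the second. The argument applies to each scale and to each exponent in
the definitions of $H^1$ and $BMO$, so we need not know that the various
definitions agree. This completes the proof of the main theorem.
Section~\ref{s:duality}, on which that proof does not depend, recovers the
other structural results of \cite{CMM}. No result of \cite{CMM} is used
anywhere in the paper.

Several ingredients have a history. Cubes that meet a set and its complement
in fixed proportions underlie the rearrangement approach of C.~Bennett,
R.~DeVore and R.~Sharpley \cite{BDS}, and the approach of M.~Cwikel, Y.~Sagher
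and P.~Shvartsman \cite{CSS} to the John--Nirenberg inequality. Integrating an
isoperimetric inequality over level sets is the usual route to Cheeger's
inequality; see \cite{Te} for versions at a fixed scale. N.V.~Krylov's proof
of the Fefferman--Stein inequality for filtrations \cite[Section~3.2]{K} also
ends with an integration in $\lambda$ and H\"older's inequality. The
linearisation of the sharp function comes from \cite{FS}; see also
\cite[Section~8]{MV}. Our contribution is the direct passage from (I) to
\eqref{f:level-intro}, and the observation that the transposed
linearisations make the duality theory unnecessary.

\section{Geometric assumptions}\label{s:geom}

Throughout, $\mu$ is a nonzero Borel measure on a metric space $(M,\rho)$,
and it is finite on balls. Balls are open. A ball $B=B(c_B,r_B)$ comes with
a centre and a radius, and $tB$ stands for $B(c_B,t\,r_B)$. We write $\cB_b$
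for the family of balls of radius at most $b$. For $A\subset M$ and
$\kappa>0$ we set
$$
A_\kappa=\{x\in A:\rho(x,A^c)\le\kappa\}.
$$
The three hypotheses of \cite{CMM} are these.
\begin{itemize}
\item[(LDP)] For each $b>0$ there is $D_b$ such that
$\mu(2B)\le D_b\,\mu(B)$ for all $B$ in $\cB_b$.
\item[(I)] There are $\kappa_0,C>0$ such that
$\mu(A_\kappa)\ge C\kappa\,\mu(A)$ whenever $A$ is bounded and open and
$0<\kappa\le\kappa_0$.
\item[(AMP)] There are $R_0\ge0$ and $\beta$ in $(1/2,1)$ such that, whenever
$\rho(x,y)>R_0$, some point $z$ satisfies
$\max\bigl(\rho(x,z),\rho(z,y)\bigr)<\beta\,\rho(x,y)$.
\end{itemize}

We always assume (LDP). It implies that balls have positive measure and that
every $\varepsilon$-separated subset of a ball is finite, so that $M$ is
separable. We fix an \emph{arbitrary} scale $b>0$ and a constant $D$ such that
\begin{equation}\label{f:D}
\mu(5B)\le D\,\mu(B)\qquad\forall B\in\cB_b.
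\end{equation}
In Sections~\ref{s:prelim}--\ref{s:interp} our only other assumption is the
following, which (I) implies for every $b$.
\begin{itemize}
\item[\Ib] There are $\kappa$ in $(0,b/2)$ and $\sigma$ in $(0,1]$ such that
$\mu(A_\kappa)\ge\sigma\,\mu(A)$ whenever $A$ is bounded and open.
\end{itemize}

\begin{remark}\label{r:finite}
As noted in \cite{CMM}, this inequality extends to open sets $A$ of finite
measure. Indeed, fix $o$ in $M$. Since
$$
\bigl(A\cap B(o,R)\bigr)_\kappa
\subset A_\kappa\cup\bigl(A\setminus B(o,R-\kappa)\bigr),
$$
it suffices to apply \Ib\ to $A\cap B(o,R)$ and let $R$ tend to infinity.
\end{remark}

The letter $C$ denotes constants that may depend on the constants in these
assumptions, on the scales and on the exponents, but not on functions or
balls. The exponent conjugate to $p$ is $p'$.

\section{Preliminary results}\label{s:prelim}

We write $L^1_\loc$ for the space of complex functions that are integrable on
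every ball, and $f_B$ for the mean of $f$ on $B$. The local maximal function
is
$$
\cM f(x)=\sup\{|f|_B: x\in B\in\cB_b\}.
$$

\begin{definition}
Let $E$ be a measurable set. A ball $B$ is \emph{heavy} for $E$ if
$\mu(B\cap E)>\mu(B)/2$, and \emph{light} otherwise. It is \emph{balanced}
for $E$ if it belongs to $\cB_b$ and
$$
\min\bigl(\mu(B\cap E),\,\mu(B\setminus E)\bigr)\ge\frac{\mu(B)}{2D}.
$$
\end{definition}

The first lemma is the local form of two textbook facts.

\begin{lemma}\label{l:max}
Property \textup{(LDP)} has these consequences:
\begin{enumerate}
\item[(i)] $\mu(\{\cM f\ge t\})\le D\,\|f\|_1/t$ for all $t>0$, and $\cM$ is
bounded on $L^2(\mu)$;
\item[(ii)] if $E$ is measurable, then for almost every $x$ in $E$ all
sufficiently small balls with centre $x$ are heavy for $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any family of balls of bounded radii has a disjoint subfamily $\{B_j\}$ such
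that the balls $5B_j$ cover the union of the family \cite[Theorem~1.2]{H}.
Apply this to the balls in $\cB_b$ with $|f|_B>s$. Then
$\mu(\{\cM f>s\})\le D\sum_j\mu(B_j)\le D\,\|f\|_1/s$. Let $s$ increase to
$t$ to get the first assertion of (i). The second follows from the
Marcinkiewicz theorem.

To prove (ii), choose an open set $O\supset E$ with
$\mu(O\setminus E)<\varepsilon$; this is possible for any Borel measure that
is finite on balls. If $x$ in $E$ is the centre of arbitrarily small light
balls, then $\cM\One_{O\setminus E}(x)\ge1/2$. By (i), such points lie in a
set of measure at most $2D\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

The isoperimetric property enters only through the next lemma.

\begin{lemma}\label{l:balanced}
Suppose that $E$ has finite measure, and let $U$ be the union of the balls
that are balanced for $E$. Then $\mu(U)\ge\sigma\,\mu(E)$.
\end{lemma}

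\begin{proof}
If $B$ is in $\cB_b$ and $B'\subset B$ has radius $r_B/2$, then
$B\subset5B'$, so $\mu(B')\ge\mu(B)/D$. Hence \emph{a ball in $\cB_b$ is
balanced if it contains a heavy ball and a light ball of half its radius}.

Let $A$ be the union of the heavy balls of radius $b/2$. This set is open,
and it has finite measure because $\cM\One_E\ge1/2$ on it. Note that
$B(y,b/2)$ is light for every $y$ outside $A$.

Almost every $x$ in $E\setminus A$ belongs to $U$. Indeed, $B(x,2^{-k}b)$ is
light for $k=1$, and heavy for large $k$ by Lemma~\ref{l:max}~(ii). Thus for
some $k\ge1$ the ball $B(x,2^{-k}b)$ is light and $B(x,2^{-k-1}b)$ is heavy.
Then $E^c$ fills at least half of the larger ball, and $E$ fills at least the
fraction $1/(2D)$ of it. So the larger ball is balanced.

Every $x$ in $A_\kappa$ belongs to $U$. Indeed, $x$ lies in a heavy ball of
radius $b/2$. Since $\kappa<b/2$, it also lies in a light ball $B(y,b/2)$
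with $y\notin A$. Both are contained in $B(x,b)$, which is therefore balanced.

The sets $E\setminus A$ and $A_\kappa$ are disjoint, so
Remark~\ref{r:finite} gives
\[
\mu(U)\ge\mu(E\setminus A)+\mu(A_\kappa)
\ge\mu(E\setminus A)+\sigma\,\mu(A)\ge\sigma\,\mu(E).\qedhere
\]
\end{proof}

\section{Estimates for the sharp function}\label{s:sharp}

For $f$ in $L^1_\loc$ and $q$ in $[1,\infty)$ set
\begin{gather*}
\osc_q(f,B)=\Bigl(\frac1{\mu(B)}\int_B|f-f_B|^q\wrt\mu\Bigr)^{1/q},\\
f^\sharp(x)=\sup\{\osc_1(f,B):x\in B\in\cB_b\}.
\end{gather*}
Replacing $f_B$ by another constant decreases the first expression by a
factor of at most~$2$. Hence, if $\Phi:\mathbb{C}\to\mathbb{C}$ is
$1$-Lipschitz, comparison with the constant $\Phi(f_B)$ gives
\begin{equation}\label{f:lip}
\osc_q(\Phi\circ f,B)\le2\osc_q(f,B).
\end{equation}

\begin{lemma}\label{l:level}
Suppose that $f$ is in $L^1_\loc$, that $\lambda>0$, and that
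$E=\{|f|>\lambda\}$ has finite measure. Then
$$
\mu(E)\le\frac{4D^2}{\sigma}\,
\mu\bigl(\{\lambda<|f|\le\lambda+8Df^\sharp\}\bigr).
$$
\end{lemma}

\begin{proof}
Denote by $G$ the set on the right, and let $B$ be balanced for $E$. By
Chebyshev's inequality, the set
$$
Z=\{x\in B:|f(x)-f_B|>4D\osc_1(f,B)\}
$$
has measure at most $\mu(B)/(4D)$. So there is a point $y$ in $B\setminus E$
that is not in $Z$. For every $x$ in $(B\cap E)\setminus Z$,
$$
\lambda<|f(x)|\le|f(y)|+8D\osc_1(f,B)\le\lambda+8Df^\sharp(x).
$$
Therefore $\mu(B\cap G)\ge\mu(B\cap E)-\mu(Z)\ge\mu(B)/(4D)$. This shows that
$\cM\One_G\ge1/(4D)$ on the union $U$ of the balanced balls. By
Lemmas~\ref{l:balanced} and~\ref{l:max}~(i),
$\sigma\mu(E)\le\mu(U)\le4D^2\mu(G)$.
\end{proof}

\begin{theorem}\label{t:sharp}
Suppose that $p$ is in $[1,\infty)$, that $f$ is in $L^1_\loc$, and that
$\{|f|>\lambda\}$ has finite measure for each $\lambda>0$. Then
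$$
\|f\|_p\le\frac{64D^3p}{\sigma}\,\|f^\sharp\|_p.
$$
\end{theorem}

\begin{proof}
Let $g=\min\bigl((|f|-1/n)_+,n\bigr)$. Then $g$ is in $L^p(\mu)$, and
$g^\sharp\le2f^\sharp$ by \eqref{f:lip}. For fixed $x$, the numbers
$\lambda>0$ with $\lambda<g(x)\le\lambda+8Dg^\sharp(x)$ form an interval of
length at most $8Dg^\sharp(x)$, on which $\lambda^{p-1}\le g(x)^{p-1}$. By
Lemma~\ref{l:level}, Tonelli's theorem and H\"older's inequality,
\begin{align*}
\|g\|_p^p
&=p\int_0^\infty\lambda^{p-1}\mu(\{g>\lambda\})\wrt\lambda\\
&\le\frac{32D^3p}{\sigma}\int_Mg^{p-1}g^\sharp\wrt\mu
\le\frac{64D^3p}{\sigma}\,\|g\|_p^{p-1}\,\|f^\sharp\|_p.
\end{align*}
If $g\ne0$, divide by $\|g\|_p^{p-1}$. Then let $n$ tend to infinity.
\end{proof}

\begin{remark}\label{r:noI}
In the proof of Lemma~\ref{l:balanced}, property \Ib\ is applied only to $A$.
If no ball of radius $b/2$ is heavy for $E$, then $A$ is empty. In that case
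Lemmas~\ref{l:balanced} and~\ref{l:level} hold with $\sigma=1$ under (LDP)
alone.
\end{remark}

\section{Interpolation}\label{s:interp}

\begin{definition}
Let $r$ be in $(1,\infty]$. A \emph{$(1,r)$-atom} on a ball $B$ is a function
$a$ that vanishes off $B$, has integral $0$, and satisfies
$\|a\|_r\le\mu(B)^{-1/r'}$. The space $H^{1,r}_b$ consists of the sums
$\sum_j\lambda_ja_j$, where the $a_j$ are $(1,r)$-atoms on balls in $\cB_b$
and $\sum_j|\lambda_j|<\infty$. The norm is the infimum of
$\sum_j|\lambda_j|$ over all such representations.

Let $q$ be in $[1,\infty)$, and set $N^q_b(f)=\sup_{B\in\cB_b}\osc_q(f,B)$.
Denote by $\cN$ the space of functions with $N^1_b(f)=0$. The space $BMO^q_b$
is $\{f:N^q_b(f)<\infty\}/\cN$, with norm $N^q_b$.
\end{definition}

If (AMP) holds and $b>R_0$, repeated subdivision joins any two points by a
finite chain with steps shorter than $b$, so $\cN$ consists of the constants.
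For $b>R_0/(1-\beta)$ the spaces above are those called $H^1(\mu)$ and
$BMO(\mu)$ in \cite{CMM}.

\begin{remark}
Each of these spaces forms a Banach couple with $L^2(\mu)$. The space
$H^{1,r}_b$ is a quotient of an $\ell^1$ space, and it embeds continuously in
$L^1(\mu)$. For $BMO^q_b$ the ambient space is $L^1_\loc/\cN$. It is
Hausdorff because $\cN$ is closed, and $L^p(\mu)$ embeds in it for finite $p$
by Theorem~\ref{t:sharp}. Call two balls of $\cB_b$ equivalent if they are
joined by a finite chain in $\cB_b$ whose consecutive members meet, and pick
one ball in each class. Each element of $BMO^q_b$ has exactly one
representative $f$ with mean $0$ on the chosen balls. Comparing means along a
chain gives $\|f\|_{L^q(B)}\le C_B\,N^q_b(f)$ for every $B$ in $\cB_b$. Hence
$BMO^q_b$ is complete and embeds continuously in the ambient space.
\end{remark}

We use three standard properties of the complex method
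\cite[Theorems~4.1.2, 4.2.2 and~5.1.1]{BL}. An operator that is bounded from
$X_j$ to $Y_j$ for $j=0,1$ is bounded from $(X_0,X_1)_{[\theta]}$ to
$(Y_0,Y_1)_{[\theta]}$, with norm at most the larger of its two norms. The
space $X_0\cap X_1$ is dense in $(X_0,X_1)_{[\theta]}$. If
$1\le p_0<p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then
$(L^{p_0},L^{p_1})_{[\theta]}=L^p$. We also use the following form of the
open mapping theorem \cite[Theorem~4.13]{R}: a bounded operator $T:Y\to Z$
between Banach spaces is onto provided that
\begin{equation}\label{f:onto}
\|\ell\|_{Z^*}\le C\,\|\ell\circ T\|_{Y^*}\qquad\forall\ell\in Z^*.
\end{equation}

Denote by $\cS$ the family of all operators of the form
$$
Sf=\sum_{j=1}^n\Bigl(\int_Mf\,a_j\wrt\mu\Bigr)\One_{E_j},
$$
where $a_j$ is a $(1,\infty)$-atom on a ball $B_j$ in $\cB_b$, and the sets
$E_j\subset B_j$ are measurable and pairwise disjoint. The size and the
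cancellation of the atoms give
\begin{equation}\label{f:S}
|Sf|\le\min(\cM f,f^\sharp).
\end{equation}

\begin{lemma}\label{l:linear}
If $p$ and $f$ are as in Theorem~\ref{t:sharp}, then
$\|f\|_p\le C\sup_{S\in\cS}\|Sf\|_p$.
\end{lemma}

\begin{proof}
Given $B$ in $\cB_b$, choose a measurable $u$ with $|u|=1$ and
$u\,(f-f_B)=|f-f_B|$. Then $a_B=(u-u_B)\One_B/(2\mu(B))$ is a
$(1,\infty)$-atom on $B$, and
\begin{equation}\label{f:atom}
\osc_1(f,B)=2\int_Mf\,a_B\wrt\mu.
\end{equation}
Since $M$ is separable, for each rational $t$ the set $\{f^\sharp>t\}$ is a
countable union of balls $B$ in $\cB_b$ with $\osc_1(f,B)>t$. List all these
balls as $B_1,B_2,\ldots$. The functions
$\max_{j\le n}\osc_1(f,B_j)\One_{B_j}$ increase to $f^\sharp$. Each of them
equals $2Sf$ for some $S$ in $\cS$: take $a_j=a_{B_j}$, and assign each point
of $B_1\cup\dots\cup B_n$ to the first ball of largest oscillation among
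those of $B_1,\dots,B_n$ that contain it. Thus
$\|f^\sharp\|_p\le2\sup_S\|Sf\|_p$ by monotone convergence, and
Theorem~\ref{t:sharp} applies.
\end{proof}

We can now prove the main theorem, which contains \eqref{f:main}.

\begin{theorem}\label{t:main}
Assume \textup{(LDP)} and \Ib. Let $\theta$ be in $(0,1)$, $q$ in
$[1,\infty)$ and $r$ in $(1,\infty]$. Then, with equivalent norms,
\begin{enumerate}
\item[(i)] $\bigl(L^2(\mu),BMO^q_b\bigr)_{[\theta]}=L^p(\mu)$, where
$p=2/(1-\theta)$;
\item[(ii)] $\bigl(H^{1,r}_b,L^2(\mu)\bigr)_{[\theta]}=L^p(\mu)$, where
$p=2/(2-\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Denote by $X$ the interpolation space in (i). The natural map from
$L^\infty(\mu)$ to $BMO^q_b$ is bounded, so $L^p(\mu)$ embeds continuously
in $X$. By \eqref{f:S}, the operators in $\cS$ vanish on $\cN$, and they are
uniformly bounded on $L^2(\mu)$ and from $BMO^q_b$ to $L^\infty(\mu)$. Hence
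they are uniformly bounded from $X$ to $L^p(\mu)$, and Lemma~\ref{l:linear}
gives
$$
\|f\|_p\le C\,\|f\|_X\qquad\forall f\in L^2(\mu)\cap BMO^q_b.
$$
Any element of $X$ is the limit in $X$ of a sequence in this intersection.
The sequence is then Cauchy in $L^p(\mu)$, and its limits in the two spaces
agree. This proves~(i).

Denote by $Y$ the interpolation space in (ii). Since $H^{1,r}_b$ embeds
continuously in $L^1(\mu)$, the space $Y$ embeds continuously in $L^p(\mu)$.
The transpose of an operator $S$ in $\cS$ is
$$
S^th=\sum_{j=1}^n\Bigl(\int_{E_j}h\wrt\mu\Bigr)a_j.
$$
The $a_j$ are $(1,r)$-atoms and the $E_j$ are disjoint, so $S^t$ has norm at
most $1$ from $L^1(\mu)$ to $H^{1,r}_b$. On $L^2(\mu)$ it has the same norm as
$S$. Hence $\|S^th\|_Y\le C\|h\|_p$, uniformly in $S$. By
Lemma~\ref{l:linear}, every $f$ in $L^{p'}(\mu)$ satisfies
$$
\|f\|_{p'}
\le C\sup_{S\in\cS}\ \sup_{\|h\|_p\le1}\Bigl|\int_Mf\,S^th\wrt\mu\Bigr|
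\le C\sup_{\|g\|_Y\le1}\Bigl|\int_Mf\,g\wrt\mu\Bigr|.
$$
This is \eqref{f:onto} for the inclusion of $Y$ in $L^p(\mu)$. The inclusion
is therefore onto, and hence an isomorphism.
\end{proof}

\section{The John--Nirenberg inequality and duality}\label{s:duality}

The original proof of \eqref{f:main} passes through results of independent
interest, namely \cite[Propositions~4.3 and~5.1, Theorems~5.4 and~6.1]{CMM}.
We show that these too can be proved briefly and without dyadic cubes. In this
section we assume (LDP) but no isoperimetric property. We shall often use the
inequality
\begin{equation}\label{f:means}
|f_{B'}-f_{B''}|\le\frac{\mu(B'')}{\mu(B')}\,\osc_1(f,B'')
\qquad\text{for }B'\subset B''.
\end{equation}
By (LDP), the ratio of the measures is bounded in terms of upper bounds for
$r_{B''}$ and $r_{B''}/r_{B'}$.

The John--Nirenberg inequality is another consequence of Lemma~\ref{l:level}.

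\begin{theorem}\label{t:JN}
There are $J,\eta>0$ such that, if $N^1_{4b}(f)\le1$ and $B$ is in $\cB_b$,
then
$$
\mu\bigl(\{x\in B:|f(x)-f_B|>s\}\bigr)\le J\,\mathrm{e}^{-\eta s}\mu(B)
\qquad\forall s>0.
$$
\end{theorem}

\begin{proof}
We may assume that $f_B=0$. Set
$\phi=\min\bigl(1,(2-\rho(\cdot,c_B)/r_B)_+\bigr)$ and $g=\phi f$. Then $g=f$
on $B$, $g=0$ off $2B$, and $\|g\|_1\le C\mu(B)$ by \eqref{f:means}.

Let $B'=B(x,t)$ be a ball in $\cB_b$ that meets $2B$. If $t\ge r_B/2$, then
$B\subset7B'$, so $|g|_{B'}\le C$. If $t<r_B/2$, choose $k\ge1$ with
$r_B/2\le2^kt<r_B$. Then $2^kB'\subset4B$, and \eqref{f:means}, applied along
$B',2B',\dots,2^kB',4B,B$, gives $|f_{B'}|\le Ck$. On $B'$ we have
$|\phi-\phi(x)|\le2^{-k}$, and therefore
$$
|g-\phi(x)f_{B'}|\le|f-f_{B'}|+Ck\,2^{-k}.
$$
It follows that there is a constant $K$, independent of $f$ and $B$, such
that $g^\sharp\le K$ and $|g|_{B'}\le K$ for all balls $B'$ of radius $b/2$.

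Set $m(\lambda)=\mu(\{|g|>\lambda\})$. If $\lambda\ge2K$, no ball of radius
$b/2$ is heavy for $\{|g|>\lambda\}$. So Remark~\ref{r:noI} gives
$m(\lambda)\le4D^2\bigl(m(\lambda)-m(\lambda+8DK)\bigr)$, that is,
$$
m(\lambda+8DK)\le\Bigl(1-\frac1{4D^2}\Bigr)\,m(\lambda).
$$
Since $m(2K)\le C\mu(B)$, iteration proves the estimate for $s\ge2K$. For
smaller $s$ it suffices to enlarge $J$.
\end{proof}

\begin{proposition}\label{p:scale}
Assume \textup{(AMP)}, and let $2R_0<c<b$. Then $N^1_b(f)\le C\,N^1_c(f)$ for
all $f$ in $L^1_\loc$.
\end{proposition}

\begin{proof}
Let $N^1_c(f)\le1$, and set $v(x)=f_{B(x,c/2)}$. If $\rho(x,y)\le c/2$, then
$|v(x)-v(y)|\le C$, by \eqref{f:means} with $B''=B(x,c)$. By (AMP) and
induction, $|v(x)-v(y)|\le2^nC$ when $\rho(x,y)\le\beta^{-n}c/2$. Thus
$|v(x)-v(y)|\le C$ when $\rho(x,y)\le b$.

Let $c<r_B\le b$, and let $\{x_i\}$ be a maximal $c/2$-separated subset of
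$B$. The balls $B_i=B(x_i,c/2)$ cover $B$, and the balls $\frac12B_i$ are
disjoint and contained in $2B$. Hence
\begin{align*}
\int_B|f-v(c_B)|\wrt\mu
&\le\sum_i\mu(B_i)\bigl(1+|v(x_i)-v(c_B)|\bigr)\\
&\le C\sum_i\mu\bigl(\tfrac12B_i\bigr)\le C\mu(B),
\end{align*}
so $\osc_1(f,B)\le C$.
\end{proof}

In the next theorem, part (i) is proved by the classical truncation argument
of \cite{CW}. In part (ii), an algebraic extension of the functional makes
its local representatives agree, so that no change of scale is needed.

\begin{theorem}\label{t:dual}
Let $r$ be in $(1,\infty)$, and let $V$ be the span of the $(1,r)$-atoms on
balls in $\cB_b$.
\begin{enumerate}
\item[(i)] If $f$ is in $BMO^{r'}_b$, the functional
$g\mapsto\int_Mfg\wrt\mu$ on $V$ extends to $H^{1,r}_b$, with norm at most
$N^{r'}_b(f)$.
\item[(ii)] Every bounded functional $\ell$ on $H^{1,r}_b$ arises in this way
from some $f$ with $N^{r'}_b(f)\le2\|\ell\|$.
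\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i). By H\"older's inequality,
$|\int fa\wrt\mu|\le N^{r'}_b(f)$ for every atom $a$. Let
$f_n=\Phi_n\circ f$, where $\Phi_n$ is the nearest point projection of
$\mathbb{C}$ onto $\{|z|\le n\}$. Since $f_n$ is bounded, atomic series can be
integrated against it term by term, and \eqref{f:lip} gives
$|\int f_ng\wrt\mu|\le2N^{r'}_b(f)\|g\|_{H^{1,r}_b}$. For $g$ in $V$ we may
let $n$ tend to infinity, by dominated convergence. So the functional is
bounded on the dense subspace $V$. The norm of its extension is the supremum
of its modulus on atoms.

To prove (ii), extend $\ell$ to a linear functional on $L^1(\mu)$, with no
requirement of continuity. If $B$ is in $\cB_b$ and $h$ is in $L^r(B)$, then
$\ell(h)=\ell(h-h_B\One_B)+h_B\,\ell(\One_B)$, and
\begin{equation}\label{f:ell}
|\ell(h-h_B\One_B)|\le2\,\|\ell\|\,\mu(B)^{1/r'}\|h\|_r.
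\end{equation}
So the extension is bounded on $L^r(B)$, where it is represented by a unique
function in $L^{r'}(B)$. By uniqueness, these functions agree almost
everywhere on overlaps. As $M$ is separable, they are the restrictions of a
single function $f$. The left side of \eqref{f:ell} is then
$|\int_B(f-f_B)h\wrt\mu|$, whence $\osc_{r'}(f,B)\le2\|\ell\|$.
\end{proof}

\begin{corollary}
Assume \textup{(AMP)}. Up to equivalence of norms, the spaces $H^{1,r}_b$ and
$BMO^q_b$ do not depend on $b>2R_0$, on $r$ in $(1,\infty]$ or on $q$ in
$[1,\infty)$, and the second is the dual of the first.
\end{corollary}

\begin{proof}
Let $2R_0<c\le b$. Integrating the estimate of Theorem~\ref{t:JN} against
$qs^{q-1}\wrt s$ and using Proposition~\ref{p:scale}, we get
$$
N^1_c(f)\le N^q_b(f)\le C\,N^1_{4b}(f)\le C\,N^1_c(f).
$$
Now let $r$ be finite, and let $f$ represent a bounded functional $\ell$ on
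$H^{1,r}_b$ as in Theorem~\ref{t:dual}. Then
$\|\ell\|\le N^{r'}_b(f)\le CN^1_c(f)$. By \eqref{f:atom}, $N^1_c(f)$ is at
most twice the norm of $\ell$ on $H^{1,\infty}_c$. Thus the inclusion of
$H^{1,\infty}_c$ in $H^{1,r}_b$ satisfies \eqref{f:onto}, and it is onto.
Hence all the Hardy spaces in the statement coincide, and
Theorem~\ref{t:dual} identifies their dual.
\end{proof}

Since $\beta>1/2$, the range $b>2R_0$ contains the range $b>R_0/(1-\beta)$
considered in~\cite{CMM}.

\begin{thebibliography}{CMM2}

\bibitem[BDS]{BDS} C.~Bennett, R.A.~DeVore and R.~Sharpley,
Weak-$L^\infty$ and BMO, \emph{Ann. of Math.} \textbf{113} (1981), 601--611.

\bibitem[BL]{BL} J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem[CMM]{CMM} A.~Carbonaro, G.~Mauceri and S.~Meda,
$H^1$ and $BMO$ for certain nondoubling metric measure spaces,
arXiv:0808.0146. Published as: $H^1$ and $BMO$ for certain locally doubling
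metric measure spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5)
\textbf{8} (2009), 543--582. Statement numbers refer to the arXiv version.

\bibitem[CMM2]{CMM2} A.~Carbonaro, G.~Mauceri and S.~Meda,
$H^1$ and $BMO$ for certain locally doubling metric measure spaces of finite
measure, arXiv:0811.0100.

\bibitem[CM]{CM} D.~Celotto and S.~Meda,
On the analogue of the Fefferman--Stein theorem on graphs with the Cheeger
property, \emph{Ann. Mat. Pura Appl.} \textbf{197} (2018), 1637--1677.

\bibitem[CW]{CW} R.R.~Coifman and G.~Weiss,
Extensions of Hardy spaces and their use in analysis,
\emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 569--645.

\bibitem[CSS]{CSS} M.~Cwikel, Y.~Sagher and P.~Shvartsman,
A new look at the John--Nirenberg and John--Str\"omberg theorems for BMO.
Lecture notes, arXiv:1011.0766.

\bibitem[FS]{FS} C.~Fefferman and E.M.~Stein,
$H^p$ spaces of several variables, \emph{Acta Math.} \textbf{129} (1972),
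137--193.

\bibitem[H]{H} J.~Heinonen,
\emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[I]{I} A.D.~Ionescu,
Fourier integral operators on noncompact symmetric spaces of real rank one,
\emph{J. Funct. Anal.} \textbf{174} (2000), 274--300.

\bibitem[K]{K} N.V.~Krylov,
\emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces},
Amer. Math. Soc., 2008.

\bibitem[LSTV]{LSTV} M.~Levi, F.~Santagati, A.~Tabacco and M.~Vallarino,
Analysis on trees with nondoubling flow measures, arXiv:2011.01586.

\bibitem[MV]{MV} S.~Meda and S.~Volpi,
Spaces of Goldberg type on certain measured metric spaces, arXiv:1604.05154.

\bibitem[Mo]{Mo} M.~Monti,
$H^1$ and BMO spaces for exponentially decreasing measures on homogeneous
trees, arXiv:2301.07600.

\bibitem[R]{R} W.~Rudin,
\emph{Functional Analysis}, second edition, McGraw--Hill, 1991.

\bibitem[Te]{Te} R.~Tessera,
Large scale Sobolev inequalities on metric measure spaces and applications,
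arXiv:math/0702751.

\end{thebibliography}

\end{document}
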